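# A short proof of the Chou–Kliewer rate–leakage theorem for function computation

Claude

*Autonomous unpublished manuscript*

**Abstract.** Chou and Kliewer gave an achievable region of communication and leakage rates for computing a function over a public channel, with any number of users and any family of colluding sets. We give a short, self-contained proof of their full theorem. A single point-to-point estimate provides both the decoder and the leakage bounds. We also reprove their other five theorems, including the capacity region for independent inputs, which we obtain in closed form.

## 1. The theorem

All alphabets are finite and logarithms are to base 2. Bold letters denote words of length $n$. Write $[m]=\{1,\dots,m\}$, $X_S=(X_l)_{l\in S}$ and $[a]^+=\max\{a,0\}$.

Let $X=(X_0,\dots,X_m)$ have an arbitrary joint law, let $F=f(X)$, and let $(\mathbf X,\mathbf F)$ consist of $n$ independent copies of $(X,F)$. User $l$ holds $\mathbf X_l$. Each user $l\in[m]$ broadcasts a message $M_l\in\mathcal M_l$, which is a deterministic function of $\mathbf X_l$. User $0$ estimates $\mathbf F$ from $\mathbf X_0$ and $M=(M_1,\dots,M_m)$.

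Fix a family $\mathbb A$ of nonempty coalitions $A\subseteq\{0,\dots,m\}$. For each $A$, put
$$
B=[m]\setminus A,\qquad K_A=\begin{cases}(X_A,F)&\text{if }0\in A,\\ X_A&\text{if }0\notin A.\end{cases}
$$
The leakage to $A$ is
$$
\ell_A=I(\mathbf X_{\{0,\dots,m\}\setminus A};M\mid \mathbf K_A)=H(M\mid \mathbf K_A).
$$
The second equality holds because $M$ is a function of $\mathbf X$.

A tuple $(R,\Delta)$ is *achievable* if some sequence of schemes has block error probability tending to $0$ and satisfies, for all $l$ and $A$,
$$
\limsup \tfrac1n\log|\mathcal M_l|\le R_l,\qquad \limsup \tfrac1n\ell_A\le\Delta_A .
$$
This is the usual reading of the definition in [1], where the codes also carry an arbitrarily small excess rate. Our excess is $o(n)$ bits.

**Theorem 1** (Chou and Kliewer [1, Theorem 2]). *Let $U=(U_1,\dots,U_m)$ and $V=(V_1,\dots,V_m)$ satisfy*
$$
p(x,u,v)=p(x)\prod_{l=1}^m p(u_l|x_l)\,p(v_l|u_l),\qquad H(F|UX_0)=0. \tag{1}
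$$
*Then $(R,\Delta)$ is achievable provided that, for all $S\subseteq[m]$ with $S^c=[m]\setminus S$,*
$$
\sum_{l\in S}R_l\ge g(S):=I(V_S;X_S|V_{S^c}X_0)+I(U_S;X_S|U_{S^c}V_SX_0), \tag{2}
$$
*and, for all $A\in\mathbb A$,*
$$
\Delta_A\ge I(U_B;X_B|X_A)-\begin{cases} I(X_B;F|X_A)&\text{if }0\in A,\\[2pt] \big[I(U_B;X_0|V_B)-I(U_B;X_A|V_B)\big]^+&\text{if }0\notin A.\end{cases} \tag{3}
$$

The product form in (1) has two consequences for every $S$:

- **(P1)** Given $X_S$, the pair $(U_S,V_S)$ is independent of all the other variables.
- **(P2)** Given $U_S$, the tuple $V_S$ is independent of all the other variables.

In [1], the right side of (2) is written as $g(S)-\gamma(S)$, where
$$
\gamma(S)=I(V_S;V_{S^c}|X_SX_0)+I(U_S;U_{S^c}|X_SV_SX_0).
$$
By (P1), $\gamma(S)=0$, so the two statements agree.

## 2. Previous work and what is new

Theorem 1 is the main achievability result of [1], and the proof there is the only previous one we know. It occupies Section IV and Appendices B and C of that paper. It uses eight lemmas, four of them imported from polymatroid theory [2] and the theory of output statistics of random binning [3].

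Earlier, Tu and Lai [4] treated three inputs and one eavesdropper by typicality arguments, and Günlü, Bloch and Schaefer [5] treated remote sources. Recent work of Yachongka and Chou [6] on a related many-user model again uses the polymatroid reduction. Li and Anantharam [7] gave short proofs of the Wyner–Ziv and Berger–Tung bounds, which have no leakage constraints.

**Our contribution is a simpler proof of Theorem 1.** We choose the auxiliary words once, so that they can be compressed against every relevant side information simultaneously. Applied to the decoder's side information, this gives the code. Applied to a coalition's side information, it bounds the leakage.

| Task | Proof in [1] | Proof here |
|---|---|---|
| Construct the code | Four bin indices per user, and three imported lemmas relating two joint laws | Exact sampling and one first-moment bound |
| Bound the leakage | A long equivocation estimate, transferred between the two laws by continuity of entropy | Upper bounds on $H(M\mid\mathbf X_A)$ for the fixed code |
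| Reach all rates | Monotonicity, supermodularity and Edmonds's description of the vertices | One summation by parts |

Beyond basic properties of entropy, we use only Fano's inequality, Chebyshev's inequality and the separation of a point from a closed convex set. No coding theorem, covering lemma or Markov lemma is assumed.

The ingredients have precedents:

- Sampling by an exponential race was developed for coding theorems by Li and El Gamal [8] and in [7].
- Identifying a shared sample by a list and a hash follows Braverman and Rao [9].
- The two-layer code is that of [1], and goes back to [10, 11].
- Applying Fano's inequality to a fictitious decoder is a device of Wyner [12].
- The summation by parts is the easy half of Edmonds's greedy argument [2].

Section 3 is the entire proof of Theorem 1. Section 4 treats the other theorems of [1].

## 3. Proof of Theorem 1

### 3.1 One lemma

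Let $Y$ be a subtuple of $(X_0,\dots,X_m,V_1,\dots,V_m,U_1,\dots,U_m)$. Call $(W,Y)$ a *legal pair* in either of the following cases, each of which also defines a variable $Z$:

- $W=V_l$, and $Y$ contains neither $V_l$ nor $U_l$. Put $Z=X_l$.
- $W=U_l$, and $Y$ contains $V_l$ but not $U_l$. Put $Z=(X_l,V_l)$.

In both cases (P1) gives $H(W|XY)=H(W|Z)$, so
$$
I(W;X|Y)=H(W|Y)-H(W|Z). \tag{4}
$$

Say that a word is *recoverable* from some data if it equals a deterministic function of the data with probability $1-o(1)$ as $n\to\infty$.

**Lemma 2.** *For each $n$ there are words $\mathbf V_l,\mathbf U_l$ $(l\in[m])$, deterministic functions of $\mathbf X_l$, such that:*

*(a) $\mathbf F$ is recoverable from $(\mathbf U,\mathbf X_0)$.*

*(b) For every legal pair $(W,Y)$, the word $\mathbf W$ is recoverable from $\mathbf Y$ and a hash $h_{W,Y}(\mathbf W)$ of $nI(W;X|Y)+o(n)$ bits.*

*Proof.* We make a random construction and then fix the randomness. Write $p(\mathbf w|\mathbf z)=\prod_i p(w_i|z_i)$, and likewise $p(\mathbf w|\mathbf y)$. Conditional laws given null events are chosen arbitrarily.

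*Sampling.* Give each of the $2m$ variables $W$ its own independent table $(\xi(\mathbf w))_{\mathbf w}$ of independent exponential random variables of mean 1. First for the $V_l$ and then for the $U_l$, let $\mathbf W$ attain the minimum
$$
T=\min_{\mathbf w}\frac{\xi(\mathbf w)}{p(\mathbf w|\mathbf Z)} .
$$
Words with zero denominator are omitted, and ties are broken in a fixed order.

Given everything generated earlier, these ratios are independent exponentials with rates $p(\mathbf w|\mathbf Z)$, which sum to 1. Hence $\mathbf w$ wins with probability $p(\mathbf w|\mathbf Z)$, and $T$ is exponential of mean 1. It follows that $(\mathbf X,\mathbf U,\mathbf V)$ is *exactly* i.i.d. with law (1). In particular, $\mathbf F$ is almost surely a fixed letterwise function of $(\mathbf U,\mathbf X_0)$.

Now fix a legal pair $(W,Y)$. Put $r=I(W;X|Y)$ and $t=2^{n^{2/3}}$. Using the table of $W$, define the list
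$$
\Lambda(\mathbf y)=\{\mathbf w:\ \xi(\mathbf w)\le t^2\,2^{nr}\,p(\mathbf w|\mathbf y)\}.
$$

*The true word is on the list.* The quantity $\log\big(p(\mathbf W|\mathbf Z)/p(\mathbf W|\mathbf Y)\big)$ is a sum of $n$ bounded i.i.d. terms, each of mean $r$ by (4). By Chebyshev's inequality, it exceeds $nr+n^{2/3}$ with probability $O(n^{-1/3})$. Also $\Pr(T>t)=e^{-t}$. So, with probability $1-o(1)$,
$$
\xi(\mathbf W)=T\,p(\mathbf W|\mathbf Z)\le t^2\,2^{nr}\,p(\mathbf W|\mathbf Y).
$$

*The list is short.* The table of $V_l$ affects only $\mathbf V_l$ and $\mathbf U_l$, and the table of $U_l$ affects only $\mathbf U_l$. Since the pair is legal, $\mathbf Y$ is independent of the table of $W$. Summing $\Pr(\xi(\mathbf w)\le s)\le s$ over $\mathbf w$ therefore gives
$$
\mathbb E\,|\Lambda(\mathbf Y)|\le t^2\,2^{nr}.
$$

*Hashing.* Let $h_{W,Y}$ be an independent, uniformly random function into a set of size $\lceil t^3 2^{nr}\rceil$. The probability that some word of $\Lambda(\mathbf Y)$ other than $\mathbf W$ has the same hash as $\mathbf W$ is at most $\mathbb E|\Lambda(\mathbf Y)|/(t^32^{nr})\le 1/t$. So searching the list for the given hash returns $\mathbf W$ with probability $1-o(1)$.

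*Fixing the randomness.* The number of legal pairs does not depend on $n$. Hence the probability that any recovery in (a) or (b) fails is $o(1)$. The tables and hash functions are independent of $\mathbf X$, so some fixed choice of them has failure probability no larger. ∎

From now on, bold letters refer to this fixed construction, and plain letters refer to the law (1). We no longer need the auxiliary words to be i.i.d. By (b) and Fano's inequality, every legal pair satisfies
$$
H(\mathbf W|\mathbf Y)\le nI(W;X|Y)+o(n). \tag{5}
$$
This holds whether or not the hash for that pair is ever sent.

### 3.2 The scheme

User $l$ sends $M_l=(M_l',M_l'')$, the hashes for the two legal pairs
$$
(V_l,\ X_0V_{<l})\qquad\text{and}\qquad (U_l,\ X_0VU_{<l}).
$$
User $0$ recovers $\mathbf V_1,\dots,\mathbf V_m,\mathbf U_1,\dots,\mathbf U_m$ in that order, and then $\mathbf F$. This succeeds whenever all the recoveries in Lemma 2 succeed, so the error probability is $o(1)$.

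The rate of user $l$ is
$$
c_l=I(V_l;X|X_0V_{<l})+I(U_l;X|X_0VU_{<l}).
$$
For $S=\{k,\dots,m\}$, the chain rule gives
$$
\sum_{l\ge k}c_l=I(V_S;X|X_0V_{S^c})+I(U_S;X|X_0VU_{S^c})=g(S). \tag{6}
$$
In the last step, (P2) removes $V_{S^c}$ from the second term, and (P1) replaces $X$ by $X_S$ in both terms.

### 3.3 Its leakage

Fix $A$, and put
$$
\alpha=I(U_B;X|X_AV_B),\qquad \beta=I(U_B;X|X_0V_B),\qquad B_l=\{k\in B:k<l\}.
$$
Sum (5) over $l\in B$, first for the pairs $(V_l,\,X_AV_{B_l})$ and then for the pairs $(U_l,\,X_AV_BU_{B_l})$. The chain rule gives
$$
H(\mathbf V_B|\mathbf X_A)\le nI(V_B;X|X_A)+o(n),\qquad H(\mathbf U_B|\mathbf X_A\mathbf V_B)\le n\alpha+o(n).
$$
By (4), shrinking $Y$ within the legal pairs can only increase $I(W;X|Y)$. So the total rate of $M_B''$ is
$$
\sum_{l\in B}I(U_l;X|X_0VU_{<l})\le\sum_{l\in B}I(U_l;X|X_0V_BU_{B_l})=\beta .
$$
Thus $M_B''$ is a function of $\mathbf U_B$ and has at most $n\beta+o(n)$ bits. Moreover, $M_B'$ is a function of $\mathbf V_B$, and the remaining messages are functions of $\mathbf X_A$. Therefore
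$$
\begin{aligned}
H(M|\mathbf X_A)&\le H(\mathbf V_B|\mathbf X_A)+H(M_B''|\mathbf X_A\mathbf V_B)\\
&\le n\big(I(V_B;X|X_A)+\min\{\alpha,\beta\}\big)+o(n)\\
&= n\big(I(U_B;X_B|X_A)-[\alpha-\beta]^+\big)+o(n).
\end{aligned} \tag{7}
$$
The last line uses $I(V_B;X|X_A)+\alpha=I(U_BV_B;X|X_A)=I(U_B;X_B|X_A)$, which follows from (P1) and (P2).

*If $0\notin A$,* then $\ell_A=H(M|\mathbf X_A)$. Expanding $I(U_B;X|V_B)$ in two ways gives
$$
\alpha-\beta=I(U_B;X_0|V_B)-I(U_B;X_A|V_B),
$$
so (7) is the bound required by (3).

*If $0\in A$,* then $H(\mathbf F|M\mathbf X_A)=o(n)$ by Fano's inequality, and $H(F|X_A)=I(X_B;F|X_A)$. Hence
$$
\ell_A=H(M|\mathbf X_A)-I(M;\mathbf F|\mathbf X_A)=H(M|\mathbf X_A)-nI(X_B;F|X_A)+o(n). \tag{8}
$$
Now (7), with the bracket dropped, gives the bound required by (3).

### 3.4 All other rates

Each ordering $\pi$ of the senders gives a scheme with a rate vector $c^\pi$, and all these schemes obey the same leakage bounds. If we run them on disjoint sub-blocks, message lengths and leakages add, and the error probability remains $o(1)$. So it suffices to show that every $R$ satisfying (2) lies in the closed convex set
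$$
\mathcal P=\operatorname{conv}\{c^\pi\}+\mathbb R_{\ge0}^m .
$$

Suppose that $R\notin\mathcal P$. Then some vector $\lambda$ satisfies $\lambda\cdot R<\lambda\cdot z$ for all $z\in\mathcal P$. Since $\mathcal P$ is closed upwards, $\lambda\ge0$. Relabel the senders so that $\lambda_1\le\dots\le\lambda_m$, put $\lambda_0=0$, and let $c$ be the rate vector for this ordering. By (2) and (6),
$$
\lambda\cdot(R-c)=\sum_{k=1}^m(\lambda_k-\lambda_{k-1})\sum_{l\ge k}(R_l-c_l)\ge0 .
$$
This contradicts $c\in\mathcal P$, and Theorem 1 is proved. ∎

## 4. The other theorems of Chou and Kliewer

### 4.1 The fusion-center model

In the other model of [1], the decoder is a center with no input. Its leakage $I(\mathbf X;M|\mathbf F)$ is also constrained. This is our model with $X_0$ constant and with $\{0\}$ added to $\mathbb A$.

With $V$ constant, Theorem 1 gives the achievable region
$$
\sum_{l\in S}R_l\ge I(U_S;X_S|U_{S^c}),\qquad \Delta_A\ge I(U_B;X_B|X_A)\quad(0\notin A),
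$$
$$
\Delta_{\{0\}}\ge I(U;X)-H(F)=I(U;X|F).
$$
The last equality holds because $F$ is a function both of $U$ and of $X$. This is [1, Theorem 5].

### 4.2 The capacity region for independent inputs

Let $X_0,\dots,X_m$ be independent, and discard letters of probability zero. Write $X_{-l}$ for all the inputs other than $X_l$. Call two values of $X_l$ *equivalent* if they give the same value of $f$ for every value of $X_{-l}$. Let $G_l$ be the class of $X_l$.

These classes are classical in the problem without leakage [13, 14], as is the principle that the decoder must learn them [15]. For the rates with two independent senders, see [16].

**Theorem 3.** *For independent inputs, the set of achievable tuples is the orthant*
$$
R_l\ge H(G_l),\qquad \Delta_A\ge H(G_B|K_A). \tag{9}
$$
*It equals the union of the regions*
$$
R_l\ge I(U_l;X_l|Q),\qquad \Delta_A\ge I(U_B;X_B|K_AQ) \tag{10}
$$
*over all laws $p(q)p(x)\prod_l p(u_l|x_l,q)$ with $H(F|UX_0Q)=0$. The single choice $U_l=G_l$ with $Q$ constant gives the whole union.*

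When $0\notin A$, independence reduces the last term in (10) to $I(U_B;X_B|Q)$. So Theorem 3 contains [1, Theorem 3] and, by Section 4.1, [1, Theorem 6], including their cardinality bounds.

*Proof. Achievability.* Changing one input at a time shows that $F$ is a function of $(X_0,G_1,\dots,G_m)$. Apply Theorem 1 with $U_l=V_l=G_l$. Then $g(S)=\sum_{l\in S}H(G_l)$. The right side of (3) is $H(G_B|X_A)$ if $0\notin A$. If $0\in A$, it is $H(G_B|X_A)-H(F|X_A)=H(G_B|X_AF)$.

*Converse.* Take schemes with error probability $\varepsilon_n\to0$, and fix $l\in[m]$. Using fresh randomness, draw $\mathbf X_l'$ from the conditional law of $\mathbf X_l$ given $M_l$. Let $\mathbf G_l'$ be its word of classes.

The pair $(\mathbf X_l,\mathbf X_l')$ is independent of $\mathbf X_{-l}$. The inputs $(\mathbf X_l,\mathbf X_{-l})$ and $(\mathbf X_l',\mathbf X_{-l})$ therefore have the same law, and they produce the same decoder output. Hence their words of function values differ with probability at most $2\varepsilon_n$.

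Let $\mu>0$ be the least probability of a value of $X_{-l}$. Condition on $(\mathbf X_l,\mathbf X_l')$. If $\mathbf G_l$ and $\mathbf G_l'$ differ at some position, then the function values at that position differ with probability at least $\mu$. Thus $\Pr(\mathbf G_l\ne\mathbf G_l')\le2\varepsilon_n/\mu$.

Since $\mathbf G_l'$ was generated from $M_l$ alone, Fano's inequality gives $H(\mathbf G_l|M_l)=o(n)$. Consequently
$$
H(M_l)\ge nH(G_l)-o(n),\qquad H(M|\mathbf K_A)\ge nH(G_B|K_A)-o(n),
$$
which proves (9).

*Equality with the union.* Take a law as in (10). Suppose that two values $x_l,x_l'$ both occur with positive probability together with $(u_l,q)$. For any $x_{-l}$, choose the other $u_k$ with $p(u_k|x_k,q)>0$. Both $(x_l,x_{-l})$ and $(x_l',x_{-l})$ then occur with the same $(u,x_0,q)$, so $f$ agrees on them.

Hence $G_l$ is a function of $(U_l,Q)$, as well as of $X_l$. Since $Q$ is independent of $X$, each bound in (10) is at least the corresponding bound in (9). Equality holds for $U_l=G_l$ with $Q$ constant. ∎

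### 4.3 The outer bounds

Theorems 1 and 4 of [1] state that every achievable tuple satisfies (3) and
$$
\sum_{l\in S}R_l\ge g(S)-\gamma(S)\qquad(S\subseteq[m]) \tag{11}
$$
for some auxiliaries with $H(F|UX_0)=0$. The product form in (1) is replaced by weaker conditions:

- Their Theorem 1 requires the Markov chains $V_l-U_l-X_l-X_{-l}$, and lets the auxiliaries depend on $A$.
- Their Theorem 4 has $X_0$ and $V$ constant, and requires $U_S-X_S-X$ for every $S$.

We prove both, with $V$ constant and one $U$ for all $A$.

**Two or more senders.** Identify the range of $f$ with $\mathbb Z_d$, and let $U$ be an additive secret sharing of $F$. That is, $(U_1,\dots,U_{m-1})$ is uniform and independent of $X$, and $U_m=F-\sum_{l<m}U_l$.

Then $U$ determines $F$, and $I(U;X_{[m]}|X_0)=H(F|X_0)$. Every proper subtuple $U_S$ is independent of $X$. So all the required chains hold, the one for $S=[m]$ being automatic when $X_0$ is constant.

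For $S\ne[m]$, expanding $I(U_S;X_SU_{S^c}|X_0)$ in two ways gives
$$
g(S)-\gamma(S)=I(U_S;X_S|X_0)-I(U_S;U_{S^c}|X_0)\le0 .
$$
For $S=[m]$, (11) reads $\sum_lR_l\ge H(F|X_0)$, which holds by Fano's inequality. The right side of (3) is at most $0$ if $B\ne[m]$. If $B=[m]$, then $A=\{0\}$ and the right side equals $0$.

This proves both outer bounds for $m\ge2$. It also shows that, as stated, they exclude no nonnegative tuple with $\sum_lR_l\ge H(F|X_0)$. Wagner and Anantharam [17] used correlated auxiliaries in a similar way to show that the Berger–Tung outer bound is loose.

**One sender.** This case is essentially the converse of Orlitsky and Roche [14]. Let $J$ be an independent uniform position in $[n]$. Identify $X$ with the $J$th letter of $\mathbf X$, and put $U=(M,J,(X_{0,i})_{i\ne J})$.

Then $U-X_1-X_0$ is a Markov chain, and $H(F|UX_0)\to0$ by Fano's inequality. The letters of $\mathbf X_1$ are independent given $\mathbf X_0$, so
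$$
H(M|\mathbf X_0)=I(M;\mathbf X_1|\mathbf X_0)\ge\sum_i I(M;X_{1,i}|\mathbf X_0)=nI(U;X_1|X_0).
$$

The vector $\big(p_{X_1},H(X_1|UX_0),H(F|UX_0)\big)$ is an average over $u$ of a fixed function of $p_{X_1|U=u}$. By Carathéodory's theorem, we can preserve it and the Markov chain using at most $|\mathcal X_1|+2$ values of $U$. Passing to a convergent subsequence of the resulting laws gives $U-X_1-X_0$ with
$$
H(F|UX_0)=0,\qquad I(U;X_1|X_0)\le\limsup\tfrac1nH(M|\mathbf X_0).
$$
This gives (11). Together with (8), which holds for every reliable scheme, it gives (3) for $A=\{0\}$. Every other coalition has $B=\emptyset$, and then (3) reads $\Delta_A\ge0$. ∎
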